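\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\BB}{\mathbb{B}_{2}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Sym}{{\rm Sym}^{2}\mathbb{P}^{1}}

\begin{document}

\title[Fano surfaces over number fields and ball quotients]{Fano surfaces over number fields, the del Pezzo surface of degree $5$ and ball quotients.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roulleau proved that an open subset of the Fano surface of the Fermat cubic threefold is a ball quotient. We consider a $6$-dimensional family of cubic threefolds that has the Fermat cubic in its closure. We prove that the Fano surface of a member of this family is birational to a ball quotient if and only if the cubic can be defined over a number field. The lattices that we construct are all commensurable with one non-arithmetic Deligne-Mostow lattice. We also classify the ball quotients that are birational to some Fano surface and whose branch curves have genus at most $1$. There are three, and they all belong to the Fermat cubic. Finally, we identify the lattice of Roulleau's ball quotient with a congruence group of level $3$.
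\end{abstract}

\maketitle

\section{Introduction}

The model for this paper is the following form of a classical result \cite{Belyi}.

\begin{thm}[Belyi]
A complex algebraic curve is birational to the quotient of the upper half plane by a finite index subgroup of $PSL_{2}(\ZZ)$ if and only if it has a birational model over $\Qb$.
\end{thm}

Much less is known in dimension $2$. By a \emph{ball quotient} we mean the normal quasi-projective surface $\Lambda\backslash\BB$, where $\BB\subset\CC^{2}$ is the unit ball and $\Lambda\subset PU(2,1)$ is a lattice, possibly with torsion. Its \emph{branch curves} are the irreducible curves over which $\BB\to\Lambda\backslash\BB$ ramifies. Motivated by a question of Gromov, Stover \cite{Stover} found for each pair of genera a product of two curves that is birational to a ball quotient, and asked what happens for other surfaces of general type. Tan \cite{Tan} studied the ball quotient structures on the plane.

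The Fano surface $S$ of a smooth cubic threefold $F\subset\PP^{4}$ is the variety of lines on $F$. It is a smooth irreducible surface of general type with $c_{1}^{2}=45$ and $c_{2}=27$, and it determines $F$ \cite{Clemens}. As far as we know, only one Fano surface has been related to the ball. Let $\mathcal{H}_{1}$ be the del Pezzo surface of degree $5$, let $\alpha$ be a primitive third root of unity, let $H={\rm diag}(1,1,-1)$ and put
\[
\Gamma=\{T\in GL_{3}(\ZZ[\alpha])\ :\ {}^{t}\bar{T}HT=H,\ \ T\equiv I\bmod(1-\alpha)\}.
\]

\begin{thm}[Roulleau \cite{R3}]\label{thm:Roulleau}
Let $S$ be the Fano surface of the Fermat cubic. The complement $S'$ of $12$ disjoint elliptic curves on $S$ is a ball quotient without branch curves. There is an Abelian cover $\eta:S\to\mathcal{H}_{1}$ of degree $3^{4}$, branched with index $3$ over the ten $(-1)$-curves. The group $\Gamma$ is the Deligne-Mostow lattice of $(1,1,1,1,2)/3$, and its commutator group is the lattice of an \'etale triple cover of $S'$.
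\end{thm}

We call a smooth cubic threefold \emph{separated} if it has an affine equation
\[
g(x_{1},x_{2})=h(x_{3},x_{4}),
\]
where $g$ and $h$ are cubic polynomials, each with exactly four critical points. The smooth cubics $x_{1}^{3}+x_{2}^{3}+x_{3}^{3}+x_{4}^{3}+ax_{1}x_{2}+bx_{3}x_{4}=1$ with $ab\neq0$ are examples, and the Fermat cubic is a limit of these. Our main result is the following.

\begin{thm}\label{thm:main}
Let $S$ be the Fano surface of a smooth cubic threefold $F$.

A) The separated cubics form a $6$-dimensional family in the moduli space. If $F$ is separated, then $S$ is birational to a ball quotient if and only if $F$ can be defined over $\Qb$. In that case the lattice can be chosen of arbitrarily large covolume and commensurable with the non-arithmetic Deligne-Mostow lattice of $(6,5,7,3,3)/12$.

B) Let $F$ be arbitrary. Suppose that $S$ is birational to a ball quotient $\Lambda\backslash\BB$ whose branch curves have geometric genus at most $1$. Then $F$ is the Fermat cubic and $\Lambda$ is conjugate to one of three lattices $\Lambda_{1},\Lambda_{2},\Lambda_{3}$. These have index $3^{4}$ in the Deligne-Mostow lattices of
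\[
(1,1,1,1,2)/3,\qquad(2,2,2,3,3)/6,\qquad(4,4,4,4,2)/9,
\]
and their quotients are respectively $S'$, the complement of $3$ elliptic curves in $S$, and $S$ itself. Only $\Lambda_{1}$ has no branch curves.

C) The lattice $\Lambda_{1}$ of $S'$ is the image in $PU(2,1)$ of the congruence group
\[
\{T\in\Gamma\ :\ T\equiv I+k(1-\alpha)J\bmod3\ \mbox{ for some }k\in\ZZ\},\qquad J=\left(\begin{smallmatrix}0&1&0\\1&0&0\\0&0&0\end{smallmatrix}\right).
\]
\end{thm}

In \cite{R3} the lattice of a ball quotient is required to have only isolated fixed points. With that convention, part B) says that $S'$ is the only ball quotient birational to a Fano surface. Part A) shows that this uniqueness fails once all lattices are allowed. The moduli space of cubic threefolds has dimension $10$. Being defined over $\Qb$ is a necessary condition for every smooth cubic, but we do not know whether it is sufficient outside the separated family.

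To prove A), we present $S$ as a cover of the plane branched over a conic and at most nine of its tangent lines. We then reduce the number of tangent lines by covers of $\PP^{1}$ with bounded ramification. The existence of Belyi maps with bounded ramification was a question of Bogomolov and Tschinkel. It was recently proved in \cite{Bounded}, with indices in $\{1,2,3,4,6\}$, and we claim no priority for that principle. We need to control the indices fibre by fibre, and at one stage to avoid the index $3$ altogether, so we prove in full the two versions that we use.

Several other ingredients are borrowed. The use of torsion points of elliptic curves in this context is due to Bogomolov and Tschinkel \cite{BT}, and the idea of placing critical points by an integer linear combination is Belyi's. The two families of curves in Section \ref{sec:line} are known for the constant factors of their Jacobians (see \cite{Moller}). Pulling back a ball quotient by an isogeny goes back to Hirzebruch \cite{Hirzebruch}.

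We end with the facts that we need from Deligne and Mostow \cite{DM}. The surface $\mathcal{H}_{1}$ compactifies the moduli space $M$ of five distinct points $p_{1},\dots,p_{5}$ of $\PP^{1}$, and its $(-1)$-curves are the curves $X_{ij}=\{p_{i}=p_{j}\}$. Let $\mu=(\mu_{1},\dots,\mu_{5})$ satisfy $0<\mu_{i}<1$ and $\sum\mu_{i}=2$. Let $M_{\mu}\supset M$ be the moduli space of $5$-tuples in which points may coincide when their total weight is less than $1$. The curves in $M_{\mu}-M$ are the $X_{ij}$ with $\mu_{i}+\mu_{j}<1$.

\begin{thm}[Deligne, Mostow]\label{thm:DM}
Suppose that $n_{ij}=(1-\mu_{i}-\mu_{j})^{-1}$ is an integer whenever $\mu_{i}+\mu_{j}<1$. Then $M_{\mu}=\Gamma_{\mu}\backslash\BB$ for a lattice $\Gamma_{\mu}$. The map $\BB\to M_{\mu}$ is unramified over $M$ and has index $n_{ij}$ over $X_{ij}$. For $\mu=(6,5,7,3,3)/12$, the lattice $\Gamma_{\mu}$ is not arithmetic.
\end{thm}

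\section{The Fano surface of a separated cubic as a cover of the plane.}

Let $F=\{g(x)=h(y)\}$ be separated, where $x=(x_{1},x_{2})$ and $y=(x_{3},x_{4})$. By B\'ezout's Theorem, the critical points of $g$ are non-degenerate and its cubic part $g_{3}$ has no multiple factor. The same holds for $h$. Let $T\subset\PP^{1}$ consist of $\infty$ and the critical values of $g$ and $h$. Let $\Delta\subset\PP^{1}\times\PP^{1}$ be the diagonal and let
\[
\Omega=\{(v_{1},v_{2})\in\PP^{1}\times\PP^{1}\ :\ v_{1}\neq v_{2},\ v_{1}\notin T,\ v_{2}\notin T\}.
\]
Let $S^{\circ}\subset S$ be the open set of affine lines on which $g$ restricts to a polynomial of degree $3$. The two critical values of that polynomial define a morphism
\[
\lambda:S^{\circ}\to\Sym=\PP^{2}.
\]

Let $v=(v_{1},v_{2})$ be a holomorphic map from a disc or from $\BB$ to $\PP^{1}\times\PP^{1}$ whose image meets $\Omega$. We say that $v$ is \emph{adapted to $T$} if the multiplicities $a_{1},a_{2},d$ of every prime divisor in $v_{1}^{*}T$, $v_{2}^{*}T$, $v^{*}\Delta$ satisfy:
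\begin{equation}\label{eq:adapted}
2\mid a_{1},\quad2\mid a_{2},\quad3\mid d,\quad\mbox{and }a_{1}=a_{2}=d\mbox{ if all three are positive.}
\end{equation}

\begin{prop}\label{pro:lift}
If $v:\BB\to\PP^{1}\times\PP^{1}$ is adapted to $T$, there is a holomorphic map $\Phi:v^{-1}(\Omega)\to S^{\circ}$ such that $\lambda\circ\Phi=\{v_{1},v_{2}\}$.
\end{prop}

\begin{proof}
For $v\in\Omega$, let
\[
P_{v}(t)=v_{1}+(v_{2}-v_{1})(3t^{2}-2t^{3}).
\]
This is the unique cubic polynomial with critical points $0,1$ and respective critical values $v_{1},v_{2}$. The closure $Y_{v}\subset\PP^{3}$ of $\{g(x)=P_{v}(t)\}$ is a smooth cubic surface. The lines of these surfaces form an unramified cover of $\Omega$ of degree $27$.

\begin{lem}\label{lem:monodromy}
Let $\epsilon\mapsto v(\epsilon)$ be a map from a disc, adapted to $T$. A small loop around $\epsilon=0$ acts trivially on the $27$ lines of $Y_{v(\epsilon)}$.
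\end{lem}

\begin{proof}
Let $a_{1},a_{2},d=3m$ be the multiplicities at $\epsilon=0$. A line is determined by its cohomology class. The monodromy is therefore trivial whenever the family over the punctured disc extends to a smooth proper family over the disc.

\emph{Case 1: $v_{1}(0)$ and $v_{2}(0)$ are finite.} In the variable $\tau=\epsilon^{m}t$, the polynomial $P_{v}$ has holomorphic coefficients and its leading coefficient is a unit. We get a family of cubic surfaces whose central fibre is smooth at infinity. A singular point of that fibre consists of a critical point of $g$, with value $c$ say, and a multiple root of $P_{v}-c$ at $\epsilon=0$.

We claim that the roots $\tau_{j}(\epsilon)$ of $P_{v}-c$ are holomorphic. If $m=0$ and, say, $v_{1}(0)=c$, then near $t=0$ we have $P_{v}-c=(v_{1}-c)+t^{2}\cdot\mbox{unit}$, and $a_{1}$ is even. If $m>0$, then $v_{1}-c$, $v_{2}-c$ and $v_{1}-v_{2}$ all have order $3m$. Hence $\epsilon^{-3m}(P_{v}-c)$ tends to a cubic polynomial in $t$ with non-zero critical values, that is, with simple roots. This proves the claim.

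By the Morse Lemma, near each singular point the family has an equation $XY=\prod(\tau-\tau_{j}(\epsilon))$. It therefore has a simultaneous resolution without base change \cite{Brieskorn}.

\emph{Case 2: $v_{1}(0)=v_{2}(0)=\infty$.} Then $v_{1}$, $v_{2}$ and $v_{1}-v_{2}$ have poles of order $3m$. In the variables $X=\epsilon^{m}x$ and $t$, the surface tends to $g_{3}(X)=\bar{P}(t)$, where $\bar{P}$ is a cubic polynomial with non-zero critical values. This limit is smooth.

\emph{Case 3: exactly one of $v_{1}(0),v_{2}(0)$ is infinite}, say $v_{1}(0)$. Near $v(0)$, the fundamental group of $\Omega$ is Abelian. It is generated by a meridian of $\{v_{1}=\infty\}$ and possibly a meridian of $\{v_{2}=c\}$ with $c\in T$. The square of the second acts trivially by Case 1. As $a_{1}$ and $a_{2}$ are even, it remains to treat $v=(\epsilon^{-2},w_{0})$ with $w_{0}$ a general constant.

Choose one of the three points at infinity of the curves $g=\mbox{constant}$. In suitable affine coordinates it is the direction of the $x_{1}$-axis, and
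\[
g=x_{2}x_{1}^{2}+B(x_{2})x_{1}+C(x_{2}).
\]
Restrict $g$ to the line $x_{2}=\sigma+\rho x_{1}$, with $\sigma\neq0$ and $\rho$ small. The coefficients of $x_{1}^{3}$ and $x_{1}^{2}$ are $\rho+O(\rho^{2})$ and $\sigma+O(\rho)$. So one critical value is $\rho^{-2}u(\rho,\sigma)$ with $u$ a unit. The other is a holomorphic function $w(\rho,\sigma)$ with
\[
w(0,\sigma)=C(\sigma)-B(\sigma)^{2}/4\sigma.
\]
As $g_{3}$ has no multiple factor, this rational function has a triple pole at $\infty$. It thus takes the value $w_{0}$ simply at three or more points $\sigma\neq0$. At each such point $(0,\sigma)$, the functions $\rho u^{-1/2}$ and $w$ are local coordinates. The equations $\rho u^{-1/2}=\pm\epsilon$, $w=w_{0}$ then define two lines of the plane that depend holomorphically on $\epsilon$.

Each of these lines has a unique parametrization $x(t)$ with $g(x(t))=P_{v}(t)$, and so gives a line of $Y_{v}$. Using the three points at infinity, we obtain $18$ lines fixed by the monodromy.

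Suppose that the monodromy sends a line $\ell$ to $\ell'\neq\ell$. A fixed line meets both of them or neither. But each of $\ell,\ell'$ meets $10$ other lines, and at most $5$ lines meet both. So at least $10$ lines are not fixed, which is impossible as $18+10>27$.
\end{proof}

The ball is simply connected, so $\pi_{1}(v^{-1}\Omega)$ is normally generated by the boundaries of small discs transverse to the complement of $v^{-1}\Omega$ at general points. By Lemma \ref{lem:monodromy}, the cover of degree $27$ is trivial over $v^{-1}\Omega$.

A line of $Y_{v}$ on which $t$ is constant consists of a line contained in a curve $g=c$ and a root of $P_{v}-c$. Here $c$ is a critical value of $g$, so the number of such lines does not depend on $v\in\Omega$. That number is at most $9$, since these lines pass through one of three points at infinity of $Y_{v}$. The other lines therefore form a non-empty subcover.

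A sheet of this subcover gives a parametrized line $x(t)$, holomorphic on $v^{-1}\Omega$, such that $g(x(t))=P_{v}(t)$. In the same way we find $y(t)$ with $h(y(t))=P_{v}(t)$. The line $t\mapsto(x(t),y(t))$ lies on $F$ and defines $\Phi$.
\end{proof}

\section{Covers of the line with bounded ramification.}\label{sec:line}

A \emph{weight} is a function $m:\PP^{1}\to\{1,2,\dots\}$ equal to $1$ outside a finite set. For example, $[Q_{4},T_{2}]$ denotes the weight equal to $4$ on $Q$, to $2$ on $T-Q$ and to $1$ elsewhere. Let $e_{\varphi}(x)$ be the ramification index of a map $\varphi$ at $x$. We write $m\to m'$ if there is a non-constant rational function $\varphi$ such that
\[
e_{\varphi}(x)\,m(x)\ \mbox{ divides }\ m'(\varphi(x))\quad\mbox{for all }x\in\PP^{1}.
\]
This relation is transitive.

Let $Q\subset\PP^{1}$ be a set of four points and let $o\in Q$. The double cover branched over $Q$ is an elliptic curve with origin over $o$. Multiplication by $N$ induces a map $L_{N}:\PP^{1}\to\PP^{1}$, defined over $\QQ$ if $Q\subset\PP^{1}(\QQ)$. It sends $Q$ into $Q$, has index $2$ on $L_{N}^{-1}(Q)-Q$, and is unramified elsewhere. Moreover $L_{2}^{-1}(o)=Q$, so that
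\begin{equation}\label{eq:dup}
L_{2}:[Q_{n}]\to[o_{n},(Q-o)_{2}]\quad\mbox{for every }n.
\end{equation}

\begin{prop}\label{pro:four}
For every finite set $T\subset\PP^{1}(\Qb)$ there is a set $Q$ of four points of $\PP^{1}(\QQ)$ such that $[T_{2}]\to[Q_{4}]$.
\end{prop}

\begin{proof}
We first make the points rational, and then remove them one at a time.

\emph{Step 1.} We may assume that $T$ is stable under the Galois group of $\QQ$. Suppose that it has $n>0$ irrational points $\tau_{1},\dots,\tau_{n}$. The space $V$ spanned by the functions $1/(x-\tau_{i})$ is defined over $\QQ$. A general $\varphi\in V$ has simple poles at the $\tau_{i}$. By Bertini's Theorem it has $2n-2$ simple critical points, none of them in $T$.

For general $c_{1},\dots,c_{n-1}$, the conditions $\varphi'(c_{j})=0$ define a line in $V$. The resulting rational map $\mathbb{A}^{n-1}\dashrightarrow\PP(V)$ is defined over $\QQ$ and has finite fibres, so it is dominant. We can thus choose a general $\varphi$ that is defined over $\QQ$ and has $n-1$ rational critical points.

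Let $T'$ be the union of $\varphi(T)$ and the critical values of $\varphi$. Then $[T_{2}]\to[T'_{2}]$, and $T'$ is Galois stable with at most $n-1$ irrational points. By induction, we may assume $T\subset\PP^{1}(\QQ)$.

\emph{Step 2.} Let $Q$ be a set of four rational points and let $T$ be a non-empty finite set of rational points outside $Q$. It suffices to find rational $Q',T'$ with $[Q_{4},T_{2}]\to[Q'_{4},T'_{2}]$, $|Q'|=4$ and $|T'|<|T|$.

The map $L_{N}$ gives $[Q_{4},T_{2}]\to[Q_{4},L_{N}(T)_{2}]$. For $N$ large and divisible, the points of $T$ that lie under torsion points are sent to $Q$, and the others are sent to points of large height. So we may assume at any time that the points of $T$ have height as large as we wish in terms of $Q$.

Choose the coordinate so that $Q=\{0,1,\infty,s\}$ with $s\neq-1$, and put $t=s^{2}+s^{-2}$. The function $x^{2}+x^{-2}$ has simple critical points at $0,\infty,\pm1,\pm i$, with values $\infty,2,-2$. Apply \eqref{eq:dup} with $o=s$, and then this function. We get $[Q_{4}]\to[\{\infty,2,-2,t\}_{4}]$ by a map that we may assume unramified on $T$. The sets $\{\infty,2,-2,t\}$ and $\{\pm s,\pm s^{-1}\}$ have the same cross-ratio $(t-2)/(t+2)$. We may therefore assume that $Q=\{\pm s,\pm s^{-1}\}$.

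\emph{Step 3.} Consider the smooth projective curves
\[
C:\ w^{4}=x^{4}-tx^{2}+1,\qquad E:\ w^{4}=X^{2}-tX+1,
\]
and their automorphisms $\iota:w\mapsto iw$. The quotient maps are $x$ and $X$, and $x$ is branched exactly over $Q$, with index $4$. With origin $(s^{2},0)$, the curve $E$ is an elliptic curve, $\iota$ is a group automorphism, and $\omega=dX/2w^{3}$ is an invariant differential. The map $X$ is branched over $s^{2},s^{-2},\infty$ and ramifies only at torsion points. The maps
\[
f_{1}(x,w)=(x^{2},w),\qquad f_{2}(x,w)=(x^{-2},w/x)
\]
from $C$ to $E$ are defined over $\QQ$ and commute with $\iota$. For $a,b\in\ZZ$ we have
\begin{equation}\label{eq:form}
(af_{1}+bf_{2})^{*}\omega=(ax-b)\,dx/w^{3}.
\end{equation}
In particular, the quadratic form $\deg(af_{1}+bf_{2})$ is positive definite.

We now use the argument of Manin and Dem'janenko \cite[5.2]{Serre}. Let $P\in C(\Qb)$. Divide the Gram matrix of $f_{1}(P),f_{2}(P)$ for the N\'eron-Tate pairing by the height of $x(P)$. As this height tends to infinity, the quotient tends to a positive multiple of the matrix of the degree form. Hence we may assume that $f_{1}(P)$ and $f_{2}(P)$ are linearly independent over $\ZZ$ whenever $x(P)\in T$.

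Choose $z=b/a\in T$ and put $f=af_{1}+bf_{2}$. It induces $\varphi\in\QQ(x)$ with $\varphi\circ x=X\circ f$. By \eqref{eq:form}, $f$ has index $2$ at the four points over $z$ and is unramified elsewhere. The points over $T$ are not sent to torsion points. Comparing indices in $\varphi\circ x=X\circ f$, we find:
\begin{itemize}
\item $\varphi$ is unramified on $Q$ and sends $Q$ into $\{s^{2},s^{-2}\}$;
\item $e_{\varphi}(z)=2$, $\varphi(z)\notin\{s^{2},s^{-2},\infty\}$, and $\varphi$ is unramified on $T-z$;
\item any other critical point has index $2$ or $4$ and value in $\{s^{2},s^{-2},\infty\}$.
\end{itemize}
We can thus take $Q'=\{s^{2},s^{-2},\infty,\varphi(z)\}$ and $T'=\varphi(T-z)$.
\end{proof}

To pass from four points to three, we allow the index $3$.

\begin{prop}\label{pro:three}
If $Q$ is a set of four points of $\PP^{1}(\QQ)$, then $[Q_{6}]\to[\infty_{4},0_{3},1_{6}]$.
\end{prop}

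\begin{proof}
Let $K=\QQ(\alpha)$ and $\theta=\alpha-\alpha^{2}$, so that $\theta^{2}=-3$. The prime $2$ is inert in $K$, with residue field $\FF_{4}$. Let $\nu$ be its valuation. We write $x\sim y$ if $\nu(x/y-1)>0$; for instance $\theta\sim1$.

\begin{lem}\label{lem:adic}
There is $a\in K$ with $\nu(a)\geq1$ such that $[Q_{6}]\to[a_{6},\{1,\alpha,\alpha^{2}\}_{3}]$.
\end{lem}

\begin{proof}
For $x\in K-\{0,1\}$, let $m_{x}=[\{0,1,\infty,x\}_{6}]$. The function $z=(1+\alpha x)/(1+\alpha^{2}x)$ sends $0,1,\infty$ to $1,\alpha,\alpha^{2}$. Consider the following functions of $x$:
\[
R_{1}=x^{3},\quad R_{2}=1-(1+(\alpha-1)x)^{3},\quad R_{3}=1-z^{6},\quad R_{4}=\frac{27(1-z^{3})}{(3-z^{3})^{3}}.
\]
We have $1-R_{4}=z^{6}(9-z^{3})/(3-z^{3})^{3}$. So each $R_{i}$ is branched only over $\{0,1,\infty\}$, with indices dividing $6$. It also sends each of $0,1,\infty$ into $\{0,1,\infty\}$, with index $1$ or $3$. Applying \eqref{eq:dup} with $o=x$ and then $R_{i}$, we get $m_{x}\to m_{R_{i}(x)}$, provided that $R_{i}(x)\notin\{0,1,\infty\}$.

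If $\nu(x)\geq1$, then $1-z^{3}\sim x$. Hence for $\nu(x)\geq2$:
\[
R_{2}(x)\sim\alpha^{2}x,\qquad R_{3}(x)\sim2x,\qquad R_{4}(x)\sim x/8.
\]
One of the cross-ratios of $Q$ is a rational number $x\sim2^{k}$ with $k\geq1$. Applying $R_{1}$, $R_{2}$, $R_{3}$ in turn, we reach a number $\sim2^{3k+1}\alpha^{2}$. Then $k$ applications of $R_{4}$ give $[Q_{6}]\to m_{x}$ for some $x\sim2\alpha^{2}$.

For this $x$, put $Z=z(x)^{3}$. We have $Z=1+2u$ with $u\sim\alpha^{2}$. Apply \eqref{eq:dup} with $o=0$, then $w=z^{3}$, then $y=(w-Z)/(w-1)$:
\[
m_{x}\to[0_{6},\{1,\infty,x\}_{2}]\to[1_{6},Z_{2},\{0,\infty\}_{3}]\to[\infty_{6},0_{2},\{1,Z\}_{3}].
\]
The function
\[
R(y)=\frac{(y-1)(y+3)^{3}}{16y^{3}}=1+\frac{(y+1)(y-3)^{3}}{16y^{3}}
\]
sends the last weight to $[\infty_{6},\{0,1,r\}_{3}]$, where $r=R(Z)=u(2+u)^{3}/Z^{3}\sim\alpha^{2}$.

The points $0,1,r,\infty$ are distinct modulo $2$. So the homography that sends $0,1,r$ to $1,\alpha,\alpha^{2}$ has good reduction at $2$, and it sends $\infty$ to a point that reduces to $0$ or $\infty$ in $\PP^{1}(\FF_{4})$. Composing with $y\mapsto1/y$ if necessary, we obtain $a$.
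\end{proof}

With $a$ as in Lemma \ref{lem:adic}, put $b=4(a^{3}-1)\neq0$, $c=4(a^{2}+a+1)$ and
\[
\ell_{1}=3ax+b,\qquad\ell_{2}=\theta\big((a+2)x+(a+1)c\big).
\]
Expanding, we find the identity
\begin{equation}\label{eq:hesse}
p(x):=x^{3}+\ell_{1}^{2}=(x+c)^{3}+\ell_{2}^{2}.
\end{equation}
The discriminant of $p$ is $108b^{3}$, so $p$ has a set $W$ of three distinct roots.

By \eqref{eq:hesse}, the points with $x=-c=b/(1-a)$ have order $3$ on the elliptic curve $y^{2}=p(x)$. For $\zeta^{3}=1$, the polynomial $p$ is invariant under $(a,x)\mapsto(\zeta a,\zeta^{-1}x)$. So the points with $x=b/(\zeta-a)$ also have order $3$. Apply the homography $\xi\mapsto b/(\xi-a)$, then the map $L_{3}$ of this curve, then the homography induced by translation by a point of order $2$. We get
\[
[a_{6},\{1,\alpha,\alpha^{2}\}_{3}]\to[\infty_{6},W_{2}]\to[W_{6},\infty_{2}].
\]

\begin{lem}\label{lem:sextic}
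We have $[W_{6},\infty_{2}]\to[\{1,\infty\}_{6},0_{3}]$.
\end{lem}

\begin{proof}
Let $C$ be the smooth projective curve $w^{6}=p(x)$. The map $x:C\to\PP^{1}$ has index $6$ over $W$ and index $2$ over $\infty$. The form $dx/w^{5}$ has double zeros at the three points over $\infty$, and no other zero or pole.

Let $E$ be the elliptic curve $X^{3}+Y^{2}=1$, with $\omega=dX/Y$. We identify its endomorphism ring with $\ZZ[\alpha]$ through the action on $\omega$. By \eqref{eq:hesse}, we have two maps from $C$ to $E$:
\[
f_{1}=\Big(\frac{x}{w^{2}},\frac{\ell_{1}}{w^{3}}\Big),\qquad f_{2}=\Big(\frac{x+c}{w^{2}},\frac{\ell_{2}}{w^{3}}\Big).
\]
For $\zeta^{6}=1$, both transform $w\mapsto\zeta w$ into the automorphism $(\zeta^{-2}X,\zeta^{-3}Y)$ of $E$. Differentiating gives
\[
f_{1}^{*}\omega=(ax+b)\frac{dx}{w^{5}},\qquad f_{2}^{*}\omega=\frac{\theta}{3}\big((a+2)x+b\big)\frac{dx}{w^{5}}.
\]
As $\nu(a)\geq1$, there is an odd integer $n$ such that $A=n(a+2)/2$ and $B=n\theta a/2$ lie in $\ZZ[\alpha]$. Then $A+B\equiv1\bmod2$. The map $f=Af_{1}+Bf_{2}$ satisfies $f^{*}\omega=nb\,dx/w^{5}$. It thus has index $3$ at the points over $x=\infty$ and is unramified elsewhere.

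At a point over $x=\infty$, the maps $f_{1}$ and $f_{2}$ take the same value, and that value has $Y=0$, hence order $2$. Since $A+B\equiv1\bmod2$, the value of $f$ there also has order $2$. (This is the reason for Lemma \ref{lem:adic}.)

The quotient of $E$ by its six automorphisms is the function $X^{3}$. It has indices $6,3,2$ over $\infty,0,1$, and the points of order $2$ lie over $1$. The map $f$ induces $\varphi$ with $\varphi\circ x=X^{3}\circ f$. Comparing indices, $\varphi$ sends $W$ to $\infty$ with index $1$ and sends $\infty$ to $1$ with index $3$. Its other critical points lie over $\infty,0,1$, with respective indices $6,3,2$.
\end{proof}

Finally, move $1,\infty$ to the roots of $y^{2}+2y+3$ and $0$ to $y=4$ by a homography. The polynomial
\[
\frac{y^{3}(4-y)}{27}=1-\frac{(y-3)^{2}(y^{2}+2y+3)}{27}
\]
then gives $[\{1,\infty\}_{6},0_{3}]\to[\infty_{4},0_{3},1_{6}]$. This proves Proposition \ref{pro:three}.
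\end{proof}

\section{The Fano surface of a separated cubic as a ball quotient.}

In this section $\mu=(6,5,7,3,3)/12$. Normalize the five points as $(\infty,0,1,s_{1},s_{2})$. In $M_{\mu}$ the only three points that may coincide are $p_{2},p_{4},p_{5}$, so $s_{1}$ and $s_{2}$ define holomorphic maps $\BB\to\PP^{1}$. The curves $X_{13}$ and $X_{23}$ do not occur in $M_{\mu}$. By Theorem \ref{thm:DM}, the orders of vanishing along the curves of $\BB$ that lie over $M_{\mu}-M$ are as follows:
\[
\begin{array}{c|c|c|c|c|c}
\mbox{over} & X_{14},X_{15} & X_{24},X_{25} & X_{34},X_{35} & X_{45} & X_{12}\\ \hline
\mbox{function} & 1/s_{i} & s_{i} & s_{i}-1 & s_{1}-s_{2} & s_{1}-1\mbox{ and }s_{2}-1\\ \hline
\mbox{order} & 4 & 3 & 6 & 2 & 12
\end{array}
\]
On $X_{12}$ the ratio $(s_{2}-1)/(s_{1}-1)$ is not constant, and on $X_{45}$ the function $s_{1}$ is not constant. These are the only curves on which $s_{1}=s_{2}$.

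We shall use the following remark. Let $\varphi:Y\to\PP^{1}$ be a finite cover of smooth curves and let $s:\BB\to\PP^{1}$ be holomorphic and non-constant. Suppose that the divisor $s^{*}(\varphi(y))$ is divisible by $e_{\varphi}(y)$ for each $y\in Y$. Then $s$ lifts to a holomorphic map $\BB\to Y$. Indeed, the pulled back cover has trivial monodromy around every curve, and $\BB$ is simply connected.

\begin{prop}\label{pro:adapted}
Let $T\subset\PP^{1}(\Qb)$ be finite. There are a map $v:\BB\to\PP^{1}\times\PP^{1}$ adapted to $T$ and a finite morphism $\vartheta:\Sym\to\Sym$ such that $\vartheta\{v_{1},v_{2}\}=\{s_{1},s_{2}\}$. The degree of $\vartheta$ can be taken arbitrarily large.
\end{prop}

\begin{proof}
The map $(s_{1},s_{2})$ has index $2$ along the diagonal and index divisible by $3$ along certain fibres. We need the opposite. We shall exchange the two roles by an isogeny of the square of an elliptic curve.

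Propositions \ref{pro:four} and \ref{pro:three} give a set $Q$ of four points and maps
\[
\varphi:[T_{2}]\to[Q_{4}],\qquad\psi_{0}:[Q_{6}]\to[\infty_{4},0_{3},1_{6}].
\]
Let $\wp:\CC/L\to\PP^{1}$ be an even function of degree $2$ branched over $Q$, and let $\psi=\psi_{0}\circ\wp$. Then $\psi$ is even, and it is branched only over $\infty,0,1$, with indices dividing $4,3,6$. Moreover $\psi-1$ vanishes to order exactly $2$ at the origin. By the table and the remark, there are holomorphic functions $u_{1},u_{2}:\BB\to\CC$ with $\psi(u_{i})=s_{i}$.

Fix an irreducible curve $C\subset\BB$. For a function $u$ on $\BB$, let $o(u)$ be the multiplicity of $C$ in the divisor $u^{*}L$.

\begin{lem}\label{lem:orders}
The numbers $o(u_{1})$ and $o(u_{2})$ are divisible by $3$, and the numbers $o(u_{1}\pm u_{2})$ are even. If $u_{1},u_{2}$ take values $l_{1},l_{2}\in L$ on $C$, then $u_{1}-l_{1}$ and $u_{2}-l_{2}$ vanish to order $6$ along $C$, and their ratio is not constant on $C$.
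\end{lem}

\begin{proof}
If $o(u_{i})>0$, then $2\,o(u_{i})$ is the order of $s_{i}-1$, which is $6$ or $12$. If both $o(u_{i})$ are positive, then $C$ lies over $X_{12}$, and the last assertion follows from the table.

Suppose that $o(u_{1}\pm u_{2})>0$. Then $s_{1}=s_{2}$ on $C$. If $C$ lies over $X_{45}$, then $\psi$ is unramified at a general point of $u_{1}(C)$, so $o(u_{1}\pm u_{2})=2$. If $C$ lies over $X_{12}$, then $u_{1}$ and $\mp u_{2}$ send $C$ to one point of $\CC/L$. Near that point $\psi=1+\zeta^{e}$, for a local coordinate $\zeta$ and a divisor $e$ of $6$. The functions $\zeta(u_{1})$ and $\zeta(\mp u_{2})$ vanish to order $12/e$ and have a non-constant ratio on $C$. So their difference vanishes to the even order $12/e$.
\end{proof}

Put
\[
t_{1}=\wp\Big(\frac{u_{1}+u_{2}}{2}\Big),\qquad t_{2}=\wp\Big(\frac{u_{1}-u_{2}}{2}\Big).
\]
The multiplicities of $C$ in $t_{1}^{*}Q$ and $t_{2}^{*}Q$ are $2\,o(u_{1}\pm u_{2})$, which are divisible by $4$. Hence there are holomorphic maps $v_{i}:\BB\to\PP^{1}$ with $\varphi(v_{i})=t_{i}$. Let us check \eqref{eq:adapted} along $C$.

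As $\varphi(T)\subset Q$ and $e_{\varphi}\leq2$ on $T$, the numbers $a_{1},a_{2}$ are even. Suppose that $d>0$. The pull-back of $\Delta$ by $(\wp,\wp)$ is the sum of the diagonal and the anti-diagonal of $(\CC/L)^{2}$. So $C$ has multiplicity $o(u_{1})+o(u_{2})>0$ in $(t_{1},t_{2})^{*}\Delta$.

If $t_{1}(C)$ is not a point of $Q$, then $a_{1}=0$ and $\varphi$ is unramified at a general point of $v_{1}(C)$. Hence $d=o(u_{1})+o(u_{2})$ is divisible by $3$.

If $t_{1}(C)$ is a point of $Q$, then on $C$ both $u_{1}+u_{2}$ and one of the $u_{i}$ lie in $L$, so the last assertion of Lemma \ref{lem:orders} applies. In a local coordinate, $t_{1}$ and $t_{2}$ therefore vanish to order $12$, with a non-constant ratio on $C$. Let $e\in\{1,2,4\}$ be the index of $\varphi$ at the point $v_{1}(C)=v_{2}(C)$. In a local coordinate at that point, $v_{1}$, $v_{2}$ and $v_{1}-v_{2}$ all vanish to order $12/e$, a multiple of $3$. Thus $v$ is adapted to $T$.

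As $\psi$ is even, the formula
\[
\{\wp(\xi_{1}),\wp(\xi_{2})\}\mapsto\{\psi(\xi_{1}+\xi_{2}),\psi(\xi_{1}-\xi_{2})\}
\]
defines a finite endomorphism of $\Sym$. It sends $\{t_{1},t_{2}\}$ to $\{s_{1},s_{2}\}$. We take for $\vartheta$ the map ${\rm Sym}^{2}\varphi$ followed by this endomorphism. Replacing $\varphi$ by $L_{N}\circ\varphi$ makes the degree as large as we wish.
\end{proof}

We recall one more fact \cite{Mumford,Mok}. A lattice $\Lambda$ has a torsion-free normal subgroup $\Lambda_{0}$ of finite index such that $\Lambda_{0}\backslash\BB=X_{0}-D_{0}$, where $X_{0}$ is a smooth projective surface and $D_{0}$ is a disjoint union of elliptic curves. The group $\Lambda/\Lambda_{0}$ acts on $X_{0}$. The divisor $K_{X_{0}}+D_{0}$ is nef, big and positive on the curves not contained in $D_{0}$, and
\begin{equation}\label{eq:BMY}
(K_{X_{0}}+D_{0})^{2}=3\chi_{top}(X_{0}-D_{0}).
\end{equation}
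Conversely, these numerical conditions imply that $X_{0}-D_{0}$ is the quotient of $\BB$ by a torsion-free lattice \cite{Kobayashi}.

\begin{proof}[Proof of Theorem \ref{thm:main} A)]
Suppose that $F$ is separated and defined over $\Qb$. The coordinate systems in which its equation has the form $g=h$, with four critical points on each side, form a non-empty constructible set defined over $\Qb$. So we may take $g$ and $h$ with algebraic coefficients, and then $T\subset\PP^{1}(\Qb)$. Propositions \ref{pro:adapted} and \ref{pro:lift} give $v$, $\vartheta$ and $\Phi$ with
\[
\vartheta\circ\lambda\circ\Phi=\{s_{1},s_{2}\}.
\]
In particular $\vartheta\circ\lambda$ is dominant.

As $\mu_{4}=\mu_{5}$, the exchange of $p_{4}$ and $p_{5}$ lifts to $\BB$. It generates with $\Gamma_{\mu}$ a lattice $\Gamma^{+}$, and $\{s_{1},s_{2}\}$ induces a birational map from $\Gamma^{+}\backslash\BB$ to $\Sym$. Let $U\subset\Sym$ be a small dense Zariski open set, with preimages $\mathbb{B}_{U}\subset v^{-1}\Omega$ and $S_{U}\subset S^{\circ}$. Then $\mathbb{B}_{U}\to U$ is a connected Galois covering with group $\Gamma^{+}$, and $S_{U}\to U$ is a connected finite covering. The map $\Phi$ is a morphism from the first to the second. Hence $S_{U}=\Lambda\backslash\mathbb{B}_{U}$ for a subgroup $\Lambda\subset\Gamma^{+}$ of finite index at least $\deg\vartheta$. By Riemann's existence Theorem this isomorphism is algebraic, so $S$ is birational to $\Lambda\backslash\BB$.

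Conversely, let $F$ be any smooth cubic threefold such that $S$ is birational to $\Lambda\backslash\BB$. The numerical conditions above are preserved by every field automorphism $\sigma$ of $\CC$. So each conjugate $S^{\sigma}$ is birational to a ball quotient. Lattices of $PU(2,1)$ are finitely presented and locally rigid \cite{Weil,GR}, so there are countably many up to conjugacy. Since $S^{\sigma}$ is a minimal surface of general type and determines $F^{\sigma}$, the moduli point of $F$ has countably many conjugates. It is therefore algebraic, and $F$ can be defined over $\Qb$.

It remains to count moduli. Let $V$ be the $19$-dimensional space of cubic forms $G(x_{0},x_{1},x_{2})-G'(x_{0},x_{3},x_{4})$. It is preserved by a $13$-dimensional subgroup of $GL_{5}$, and smooth forms have finite stabilizers. So the family has dimension at most $6$. Consider the separated cubic
\[
F=x_{1}^{3}+x_{2}^{3}+x_{3}^{3}+x_{4}^{3}+x_{0}(x_{1}x_{2}+x_{3}x_{4})+cx_{0}^{3},\qquad c\mbox{ general}.
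\]
Suppose that $\sum_{i=0}^{4}l_{i}\partial_{i}F\in V$ for linear forms $l_{i}$. Setting $x_{0}=0$, we see that $l_{1},l_{2}$ do not involve $x_{3},x_{4}$, that $l_{3},l_{4}$ do not involve $x_{1},x_{2}$, and that $l_{0}\in\CC x_{0}$. So $V$ meets the tangent space to the orbit of $F$ in dimension $13$, and the map from $V$ to the deformation space of $F$ has rank $6$.
\end{proof}

\section{The Fano surface of the Fermat cubic and its three lattices.}

We recall some results of Roulleau \cite{R1,R2}. A Fano surface $S$ embeds in its Albanese variety. Hence it contains no rational curve, and its curves of geometric genus $1$ are smooth. An elliptic curve $E\subset S$ satisfies $K_{S}E=-E^{2}=3$. Two such curves have intersection number $0$ or $1$, and no three pass through one point. If $F$ is not the Fermat cubic, there are at most $12$ elliptic curves on $S$, and when there are $12$ they are not pairwise disjoint.

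For the Fermat cubic there are $30$ elliptic curves $E_{ij}^{\gamma}$, where $1\leq i<j\leq5$ and $\gamma^{3}=1$. Two distinct curves $E_{ij}^{\gamma}$ and $E_{kl}^{\gamma'}$ meet if and only if $\{i,j\}\cap\{k,l\}=\emptyset$. By \cite{R3}, $\eta$ is the quotient by the group $G$ of diagonal automorphisms of $F$, and $\eta^{-1}X_{ij}=\bigcup_{\gamma}E_{ij}^{\gamma}$.

Let $\Lambda$ be as in Theorem \ref{thm:main} B). Put $U=\Lambda\backslash\BB$ and $X=X_{0}/(\Lambda/\Lambda_{0})$. We call the components of $X-U$ boundary curves; they have genus at most $1$. As $S$ lies in an Abelian variety, the rational map $X_{0}\dashrightarrow S$ is a morphism. We thus have a birational morphism $\phi:X\to S$.

\begin{prop}\label{pro:iso}
The morphism $\phi$ is an isomorphism.
\end{prop}

\begin{proof}
Otherwise $\phi^{-1}(p)$ is a curve for some $p\in S$. The branch curves and boundary curves are sent to points or to elliptic curves, and the latter have normal crossings. So there is a small bidisc $N$ around $p$ such that, over the complement $N^{*}$ of its two axes, $\phi$ is an isomorphism and $\BB\to U$ is an unramified covering.

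Let $A\subset\Lambda$ be the stabilizer of a connected component of the preimage of $U\cap\phi^{-1}(N)$ in $\BB$. The part of that component over $N^{*}$ is still connected, so $A$ is a quotient of $\pi_{1}(N^{*})=\ZZ^{2}$. It is generated by the two meridians, and each of them is parabolic or has finite order.

If $\phi^{-1}(p)$ contained a boundary curve, $A$ would contain the stabilizer of a cusp, which is not Abelian. So $\phi^{-1}(p)$ contains a curve that meets $U$. Let $C$ be the normalization of an algebraic curve over it in $\Lambda_{0}\backslash\BB$. We get a non-constant multivalued holomorphic map $C\to\BB$ with monodromy in $A\cap\Lambda_{0}$.

If $A$ is finite, this map is single-valued and bounded, hence constant, which is absurd. Otherwise $A$ contains a parabolic element. Then $A$ fixes the corresponding point of $\partial\BB$, and its generators preserve the horospheres at that point. In the model $\{{\rm Re}\,w>|z|^{2}\}$ of the ball, $|z|^{2}-{\rm Re}\,w$ is thus a single-valued negative subharmonic function on the algebraic curve $C$. It must be constant. Taking the Laplacian, $z$ is constant, and then so is $w$. This is again absurd.
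\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} B)]
We identify $X$ with $S$. Let $n$ be the number of elliptic curves on $S$. For such a curve $E$, put $\delta_{E}=0$ if $E$ is a boundary curve. Otherwise let $1/\delta_{E}$ be the ramification index of $\BB\to U$ over $E$.

The divisor $K_{X_{0}}+D_{0}$ is the pull-back of $K_{S}+\sum(1-\delta_{E})E$. Since the branch locus has normal crossings, the stabilizer of a point of $\BB$ over $p\in U$ has order $\prod_{E\ni p}\delta_{E}^{-1}$. Put $\Pi=\sum(1-\delta_{E})(1-\delta_{E'})$, the sum being over the unordered pairs of distinct elliptic curves that meet. Dividing \eqref{eq:BMY} by $[\Lambda:\Lambda_{0}]$ gives
\[
45+6\sum(1-\delta_{E})-3\sum(1-\delta_{E})^{2}+2\Pi=3(27+\Pi),
\]
that is,
\begin{equation}\label{eq:quadratic}
3(12-n)+3\sum\delta_{E}^{2}+\Pi=0.
\end{equation}
If $n\leq12$, this forces $n=12$ and the curves to be pairwise disjoint, which is impossible. So $F$ is the Fermat cubic.

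Let $\mathcal{A}$ be the adjacency matrix of the $30$ curves, and let $y$ be the vector with entries $\delta_{E}-3/5$. Each curve meets $9$ others, so \eqref{eq:quadratic} can be written ${}^{t}y(6I+\mathcal{A})y=0$. Now $\mathcal{A}$ is the tensor product of the adjacency matrix of the Petersen graph, whose eigenvalues are $3,1,-2$, with the $3\times3$ matrix of ones. Hence $6I+\mathcal{A}$ is positive semi-definite. Its kernel has dimension $4$ and consists of the vectors $E_{ij}^{\gamma}\mapsto t_{i}+t_{j}$ with $\sum t_{i}=0$. It follows that there are real numbers $c_{i}$ with $\sum c_{i}=3/2$ and
\[
\delta_{E_{ij}^{\gamma}}=c_{i}+c_{j}\in\{1,\tfrac{1}{2},\tfrac{1}{3},\dots\}\cup\{0\}.
\]

After permuting the coordinates, $c_{1}\geq\dots\geq c_{5}$. The ten sums have mean $3/5$, so $c_{1}+c_{2}=1$. Then $c_{1}\geq1/2$ and $c_{3}\geq1/6$, so $c_{1}+c_{3}=1$ too.

If $c_{1}+c_{4}\leq1/2$, then $c_{4}\leq0$. Since $c_{4}+c_{5}\geq0$, we get $c_{4}=c_{5}=0$ and $c_{1}=c_{2}=c_{3}=1/2$.

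Otherwise $c_{2}=c_{3}=c_{4}=c$ and $c_{1}+c_{5}=3/2-3c$. Either this sum is $1$, and $c=1/6$; or it is at most $1/2$, and then $c_{2}+c_{3}\geq2/3$ forces $c=1/2$.

Put $\mu_{i}=1/2-c_{i}/3$. Up to order, we obtain the three $5$-tuples of the statement. The numbers $\delta_{E}$ determine the orbifold $U$, hence its universal cover, hence $\Lambda$ up to conjugacy.

Conversely, let $\mu$ be one of these $5$-tuples. Then $M_{\mu}$ is $\mathcal{H}_{1}$ minus the curves $X_{ij}$ with $\mu_{i}+\mu_{j}=1$, and all the integers $n_{ij}$ are divisible by $3$. So the pull-back of $\eta$ to $\BB$ has trivial monodromy, and $\eta^{-1}(M_{\mu})$ is the quotient of $\BB$ by a subgroup of index $3^{4}$ of $\Gamma_{\mu}$. The ramification index over $E_{ij}^{\gamma}$ is $n_{ij}/3$. We find, in the order of the statement:
\begin{itemize}
\item $\Lambda_{1}$, with the $12$ curves $E_{i5}^{\gamma}$ removed and no branch curve;
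\item $\Lambda_{2}$, with the $3$ curves $E_{45}^{\gamma}$ removed and index $2$ over $18$ curves;
\item $\Lambda_{3}$, with no curve removed and index $3$ over $18$ curves.\qedhere
\end{itemize}
\end{proof}

The last proof also shows that the commutator group in Theorem \ref{thm:Roulleau} is, projectively, the principal congruence group of level $3$. For the analogous fact on Hirzebruch's compact ball quotient, see \cite{AS}.

\begin{proof}[Proof of Theorem \ref{thm:main} C)]
Let $\bar{\Gamma}$ be the image of $\Gamma$ in $PU(2,1)$. By Theorem \ref{thm:Roulleau}, its Abelianization has order $3^{5}$, and $\Lambda_{1}$ is the kernel of a surjection $\bar{\Gamma}\to G$ with $|G|=3^{4}$.

Let $V$ be the $6$-dimensional space of $3\times3$ matrices $A$ over $\FF_{3}$ such that $HA$ is symmetric. Reducing $(T-I)/(1-\alpha)$ modulo $1-\alpha$ defines a homomorphism $\rho:\Gamma\to V$, with $\rho(\alpha I)=-I$. It induces $\bar{\rho}:\bar{\Gamma}\to V/\FF_{3}I$.

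If $r\in\ZZ[\alpha]^{3}$ has norm $1$, the reflection $R_{r}=I-(1-\alpha)\,r\,{}^{t}\bar{r}H$ lies in $\Gamma$, and $\rho(R_{r})=-r\,{}^{t}rH$. The six vectors $e_{1}$, $e_{2}$, $(1,\pm1,\pm1)$ give in this way a basis of $V$ whose sum is $I$. Hence $\bar{\rho}$ is surjective, so it is the Abelianization map and $\bar{\rho}(\Lambda_{1})$ has order $3$. Moreover these six reflections have distinct images under $\bar{\rho}$.

Each $R_{r}$ is a meridian of one of the branch curves $X_{ij}$, $i<j\leq4$, always with the same orientation. Let $g_{ij}\in G$ multiply the coordinates $x_{i},x_{j}$ of the Fermat cubic by $\alpha$. It generates the group that fixes $E_{ij}^{\gamma}$ pointwise. By symmetry, a meridian of $X_{ij}$ maps to $g_{ij}^{\varepsilon}$, with a sign $\varepsilon$ independent of $i,j$.

Put $r=(1,1,1)$ and $r'=(\alpha,\alpha^{2},-1)$. The vectors $e_{1},e_{2}$ are orthogonal, and so are $r,r'$. For each of these two pairs, the mirrors meet in $\BB$ and the reflections are not conjugate. So the mirrors lie over curves $X_{ij},X_{kl}$ with $\{i,j,k,l\}=\{1,2,3,4\}$. The product $g_{ij}g_{kl}$ does not depend on this partition. Therefore $R_{e_{1}}R_{e_{2}}$ and $R_{r}R_{r'}$ have the same image in $G$. We compute
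\[
\rho(R_{r}R_{r'})-\rho(R_{e_{1}}R_{e_{2}})=J-I.
\]
So $\bar{\rho}(\Lambda_{1})$ is generated by the class of $J$. As $\rho(\alpha I)=-I$, the group $\Lambda_{1}$ is the image of $\rho^{-1}(\FF_{3}J)$.
\end{proof}

\end{document}
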